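\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[A Closed Formula for Signatures of Highest Weight Modules]
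{A Closed Formula for Signatures of Irreducible Highest Weight Modules
for All Real Forms and All Infinitesimal Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kazhdan-Lusztig formula gives the character of every irreducible
highest weight module. We prove a corresponding formula for the signature
of the invariant Hermitian form on such a module. Earlier formulas required
a compact Cartan subalgebra and a regular infinitesimal character. Ours
holds for every real semisimple Lie algebra, and the highest weight may be
singular, non-integral or non-real. Its ingredients are Kazhdan-Lusztig
polynomials with unequal parameters evaluated at $-1$, an explicit sign, and
products of operators of Demazure-Lusztig type. In the same generality we
compute the signature of each level of the Jantzen filtration of a Verma
module.
\end{abstract}
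\maketitle

\section{Introduction}

\subsection{Signatures and the Unitary Dual}
To decide whether a representation is unitary, one must decide whether an
invariant Hermitian form is definite. Since Vogan's paper \cite{V}, a
standard approach has been to compute the whole signature of the form by
deformation. Highest weight modules are a basic case of this problem, and
their signatures enter the study of real reductive groups through
cohomological induction \cite{W}.

Wallach \cite{W} computed the signature of a Verma module in the largest
region free of reducibility. Yee \cite{Y05} treated all irreducible Verma
modules by crossing one reducibility hyperplane at a time. For compact real
forms her formula is related to Hall-Littlewood polynomials in \cite{Y19}
and \cite{LY}. In \cite{Y08} she introduced signed Kazhdan-Lusztig
polynomials, expressed the signature of an irreducible highest weight module
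of regular infinitesimal character as a sum over chains of products of these
polynomials, and gave recursions for them when the Cartan subalgebra is
compact. Again for a compact Cartan subalgebra, she later compared them with
the classical polynomials at $-q$ \cite{Y14} and replaced the sum over
chains by an inversion formula \cite{Y12}.

There is a parallel theory for Harish-Chandra modules. Adams, van Leeuwen,
Trapa and Vogan \cite{ALTV} give an algorithm for their signatures, which
handles unequal rank by tracking the action of the Cartan involution. Davis
and Vilonen \cite{DV} derive its key positivity statement from Hodge theory.
We borrow from \cite{ALTV} the idea of tracking the Cartan involution.

\subsection{Overview}
We keep the setting of \cite{Y08}. Thus $\g_0$ is a real semisimple Lie
algebra with Cartan involution $\theta$, $\h_0$ is a maximally compact
$\theta$-stable Cartan subalgebra, and $\mfb=\h\oplus\mfn$ is a
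$\theta$-stable Borel subalgebra of the complexification $\g$. Write
$M(\nu)$ for the Verma module of highest weight $\nu-\rho$ and $L(\nu)$ for
its irreducible quotient. A Hermitian form is {\bf invariant} if the adjoint
of each $X\in\g$ is $X^*=-\bar X$. The module $L(\nu)$ has a non-zero
invariant Hermitian form exactly when $\nu$ is {\bf imaginary}, that is,
takes imaginary values on $\h_0$.

Our main result (Theorem \ref{main}) gives the signature character of
$L(\nu)$ for every imaginary $\nu$, with no further hypothesis. If
$\nu=x\lambda$, where $\lambda$ is antidominant and $x$ is as short as
possible in the integral Weyl group $W_\lambda$, then
\[
ch_s L(x\lambda)=\frac{e^{-\rho}}{D}\sum_{y\in W_\lambda^\theta,\ y\le x}
\sgn(xy)\,\eta(x\lambda,y\lambda)\,P^\theta_{y,x}(-1)\,R(y\lambda).
\]
Here $D$ is Wallach's denominator, $P^\theta_{y,x}$ is a Kazhdan-Lusztig
polynomial with unequal parameters for the fixed group $W_\lambda^\theta$,
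and $\eta$ is an explicit sign. The term $R(y\lambda)$ is obtained from one
exponential by applying at most $\dim\mfn$ explicit operators, whereas the
alcove paths of \cite{Y05,Y08} become arbitrarily long as $\lambda$ grows.
To our knowledge the formula is new whenever $\h$ is not compact or
$\lambda$ is singular. For non-integral $\lambda$ it also supplies a sign
which is missing from the formula of \cite{Y14} (Remark \ref{compare}).

In section \ref{verma_section}, we compute norms of singular vectors and the
signature characters of Verma modules (Theorem \ref{verma}). In section
\ref{KL_section}, we state the formula for signed Kazhdan-Lusztig
polynomials (Theorem \ref{signedKL}) and deduce the main theorem from it. In
section \ref{proof_section}, we prove that formula. The deep results which
we quote are Soergel's description of deformed projective modules,
Williamson's local Hodge-Riemann relations, and Lusztig's interpretation of
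$P^\theta_{y,x}$. The link between Jantzen filtrations and Soergel bimodules
is due to Soergel and K\"ubel (\cite{So08}, \cite{K}; see also \cite{Wi}).
What we add to it is control of Hermitian forms and their signs. Section
\ref{examples_section} contains examples.

\section{Forms on Verma Modules and Filtrations}\label{verma_section}

\subsection{The Shapovalov Form}
Let $\Delta\supset\Delta^+\supset\Pi$ be the roots, positive roots and
simple roots, and let $\Lambda_r$ be the root lattice. We abbreviate
$(\lambda,\alpha^\vee)$ to $\lambda_\alpha$ and call $\lambda$ real if every
$\lambda_\alpha$ is real. Define $\lambda^\dagger$ by
$(\lambda^\dagger)_\alpha=\overline{\lambda_{\theta\alpha}}$. Then $\lambda$
is imaginary if and only if $\lambda^\dagger=\lambda$. In particular the
imaginary roots are those fixed by $\theta$. They form a root system
$\Delta_i$, with positive roots $\Delta_i^+=\Delta_i\cap\Delta^+$ and Weyl
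group $W_i$. The other roots are called complex, and $C$ denotes a set
containing one root from each pair $\{\alpha,\theta\alpha\}$ of positive
complex roots. Let $\eps:\bbZ\Delta_i\to\{\pm1\}$ be the character which is
$1$ on compact roots and $-1$ on non-compact roots.

For $\alpha\in\Pi$ put $\eps_\alpha=\eps(\alpha)$ if $\alpha$ is imaginary
and $\eps_\alpha=1$ otherwise. Choose Chevalley generators with
\[
\theta X_\alpha=\eps_\alpha X_{\theta\alpha},\qquad
\theta Y_\alpha=\eps_\alpha Y_{\theta\alpha},\qquad
X_\alpha^*=\eps_\alpha Y_{\theta\alpha}.
\]
For imaginary $\gamma=\sum_{\alpha\in\Pi}m_\alpha\alpha\in\Lambda_r$ set
\[
\eps_0(\gamma)=\prod_{\alpha\in\Pi}\eps_\alpha^{m_\alpha},\qquad
\omega(\gamma)=(-1)^{\hgt\gamma}\eps_0(\gamma).
\]
Thus $\omega(\gamma)$ is $-1$ raised to the sum of the $m_\alpha$ over the
compact imaginary simple roots.

Let $v_\lambda$ be the generator of $M(\lambda)$, and write $N[\mu]$ for the
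weight space of weight $\mu-\rho$ in a module $N$. Let $(\cdot,\cdot)$ be
the bilinear contravariant form on $M(\lambda)$ with
$(v_\lambda,v_\lambda)=1$. Let $\kappa$ be the conjugate-linear automorphism
of $\g$ which agrees with $\theta$ on the generators. If $\lambda$ is
imaginary, $\kappa$ acts on $M(\lambda)$ by
$uv_\lambda\mapsto\kappa(u)v_\lambda$, and
\begin{equation}\label{herm}
\langle a,b\rangle=(a,\kappa b)
\end{equation}
is the invariant Hermitian form with $\langle v_\lambda,v_\lambda\rangle=1$.
This {\bf Shapovalov form} descends to $L(\lambda)$.

We normalize vectors using the algebra homomorphism
$\chi:U(\mfn^{op})\to\bbC$ with $\chi(Y_\alpha)=1$ for $\alpha\in\Pi$, and
we write $\chi(uv_\lambda)=\chi(u)$. If $u$ has imaginary weight $-\gamma$,
then
\begin{equation}\label{chikappa}
\chi(\kappa u)=\eps_0(\gamma)\overline{\chi(u)}.
\end{equation}

By the signature of a Hermitian form we mean the number of positive
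eigenvalues minus the number of negative ones. An invariant form pairs
$N[\mu]$ with $N[\mu^\dagger]$. If it is non-degenerate, its {\bf signature
character} $ch_sN$ is the sum over imaginary $\mu$ of $e^{\mu-\rho}$ times
the signature on $N[\mu]$. Put
\[
D=\prod_{\alpha\in\Delta_i^+}\bigl(1+\eps(\alpha)e^{-\alpha}\bigr)
\prod_{\alpha\in C}\bigl(1-e^{-\alpha-\theta\alpha}\bigr).
\]

\begin{theorem}[\cite{W}, Lemma 2.3; see \cite{Y08}, Theorem 2.1.1]
\label{wallach}
If $\lambda$ is real and $\theta$-fixed and $\lambda_\alpha<0$ for all
$\alpha\in\Delta^+$, then $ch_sM(\lambda)=e^{\lambda-\rho}/D$.
\end{theorem}

The module $M(\lambda)$ is reducible exactly on the hyperplanes
$H_{\beta,n}=\{\lambda_\beta=n\}$, where $\beta\in\Delta^+$ and $n\ge1$. For
complex $\beta$, such a hyperplane has real codimension two in the space of
imaginary weights. Hence $e^{-\lambda}ch_sM(\lambda)$ is constant on the
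irreducible points of each region cut out by the {\bf imaginary walls}
$H_{\beta,n}$, $\beta\in\Delta_i^+$, $n\geq 1$ (cf.\ \cite{Y05}).

\subsection{The Jantzen Filtration}
Let $N$ be a free $\bbC[[t]]$-module with a Hermitian form ($\bar t=t$)
which is non-degenerate over $\bbC((t))$. Let $N^j$ be the image in $N/tN$
of $\{a:\langle a,N\rangle\subset t^j\bbC[[t]]\}$. The value of
$t^{-j}\langle\cdot,\cdot\rangle$ at $t=0$ is a non-degenerate form on the
level $N_j=N^j/N^{j+1}$. For an analytic family of forms on a
finite-dimensional space, the signature at small $t>0$ is the sum of the
signatures of the levels. At small $t<0$ it is their alternating sum
(\cite{V}, Proposition 3.3).

The Jantzen filtration of a Verma module can depend on the direction of
deformation \cite{Wi}, so we fix one. For imaginary $\lambda$, we write
$M(\lambda)_j$ for the levels defined by the path $\lambda-t\rho$. Then
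\begin{equation}\label{Mminus}
ch_sM^-(\lambda):=e^{t\rho}ch_sM(\lambda-t\rho)=\sum_j ch_sM(\lambda)_j
\qquad(t>0\text{ small}).
\end{equation}
If $M(\lambda)$ is irreducible, this is $ch_sM(\lambda)$.

\subsection{Reflection in a Non-integral Simple Root}
Fix $\alpha\in\Pi$, and write $s=s_\alpha$ and $Y=Y_\alpha$. For
$\mu\in\lambda+\Lambda_r$, let $E(\lambda,\mu)$ be the kernel of $X_\alpha$
on $M(\lambda)[\mu]$. If $\lambda_\alpha\notin\bbZ$, then $M(\lambda)$ is a
sum of irreducible Verma modules for the $\mathfrak{sl}_2$ of $\alpha$, and
\begin{equation}\label{sl2}
M(\lambda)=\bigoplus_\mu\bbC[Y]\otimes E(\lambda,\mu)
\end{equation}
is orthogonal for $(\cdot,\cdot)$. For any $\lambda$ and
$a,b\in E(\lambda,\mu)$ we have
\begin{equation}\label{sl2norm}
(Y^ka,Y^kb)=k!\prod_{j=1}^k(\mu_\alpha-j)\cdot(a,b).
\end{equation}
Put $g(z)=\Gamma(z)\Gamma(z+1)=z\Gamma(z)^2$. The next lemma uses complex
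powers of $Y$, a device which goes back to \cite{MFF} and \cite{Ma}.

\begin{lemma}\label{reflect}
If $\lambda_\alpha\notin\bbZ$, there is an isomorphism
$\Phi:E(\lambda,\mu)\to E(s\lambda,s\mu)$ such that $\chi\circ\Phi=\chi$ and
\[
(\Phi a,\Phi b)=\frac{g(\mu_\alpha)}{g(\lambda_\alpha)}\,(a,b).
\]
For fixed $\lambda-\mu$ it depends holomorphically on $\lambda$, and it is
defined over $\bbR$ when $\lambda$ is real.
\end{lemma}

\begin{proof}
Localize at $Y$ and define
$\Phi(uv_\lambda)=Y^{\mu_\alpha}uY^{-\lambda_\alpha}v_{s\lambda}$, where
\[
Y^{\mu_\alpha}uY^{-\lambda_\alpha}:=Y^{\mu_\alpha-\lambda_\alpha}
\sum_{k\ge0}\binom{\lambda_\alpha}{k}(\ad Y)^k(u)\,Y^{-k}.
\]
The sum is finite. This map between localized weight spaces is polynomial in
$\lambda$ and preserves $\chi$. Its inverse is the same construction for
$(s\lambda,s\mu)$. It remains to prove that $\Phi$ maps $E(\lambda,\mu)$
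into $E(s\lambda,s\mu)$ and scales the form as stated.

Fix $\lambda-\mu$. The map
$X_\alpha:M(\lambda)[\mu]\to M(\lambda)[\mu+\alpha]$ depends only on
$\lambda_\alpha$, and it is surjective except for finitely many integer
values of $\lambda_\alpha$. Away from these values the spaces
$E(\lambda,\mu)$ form an algebraic vector bundle. Since
$g(\mu_\alpha)/g(\lambda_\alpha)$ is a rational function, both assertions
are algebraic. So we may check them on the Zariski dense set where
$m=\lambda_\alpha$ and $k=\mu_\alpha$ are large positive integers.

There $M(s\lambda)\subset M(\lambda)$, with $v_{s\lambda}=Y^mv_\lambda$, and
$\Phi a=Y^ka$. This vector is killed by $X_\alpha$. It lies in
$M(s\lambda)$, because $Y$ is locally nilpotent on $M(\lambda)/M(s\lambda)$
and $a$ is an $\mathfrak{sl}_2$-highest weight vector of weight $k-1$. Now
deform $\lambda$ so that $\lambda_\alpha=m+t$, and extend $a$ and $b$ to
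sections $a_t$ and $b_t$ of the bundle. By (\ref{sl2norm}),
\[
(Y^ka_t,Y^kb_t)=g(k)\,t\,(a,b)+O(t^2).
\]
As $M(s\lambda)$ lies in the radical at $t=0$, the $t$-derivative of the
form is a well-defined contravariant form on $M(s\lambda)$. Taking
$a=b=v_\lambda$ shows that it is $g(m)$ times the normalized one. Hence
$g(m)(\Phi a,\Phi b)=g(k)(a,b)$.
\end{proof}

\subsection{Norms of Singular Vectors}
Fix $\beta\in\Delta^+$ and $n\ge1$. Shapovalov's element
$u_\beta(\lambda)\in U(\mfn^{op})$ is polynomial in $\lambda\in H_{\beta,n}$,
the vector $u_\beta(\lambda)v_\lambda$ generates
$M(\lambda-n\beta)\subset M(\lambda)$, and $\chi(u_\beta(\lambda))=1$
(\cite{H}, Theorem 4.12). This vector lies in the radical all along
$H_{\beta,n}$. So there is a polynomial $r_\beta$ on $H_{\beta,n}$ such
that, for any holomorphic extension $a(\lambda')$ of
$u_\beta(\lambda)v_\lambda$ to nearby $\lambda'\in\h^*$,
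\[
(a(\lambda'),a(\lambda'))=r_\beta(\lambda)(\lambda'_\beta-n)
+O(|\lambda'-\lambda|^2).
\]
Call $\lambda\in H_{\beta,n}$ {\bf generic} if $\pm\beta$ are its only
integral roots. By Shapovalov's determinant formula, the radical of
$M(\lambda)$ is then $M(\lambda-n\beta)$, and it is the first Jantzen level
for any transversal path. Define
\[
G(\lambda)=\prod_{\alpha\in\Delta^+}\frac1{\Gamma(1-\lambda_\alpha)},\qquad
G^\beta(\lambda)=\lim_{\lambda'\to\lambda}
\frac{G(\lambda')}{\lambda'_\beta-n}\quad(\lambda\in H_{\beta,n}).
\]

\begin{proposition}\label{norm}
On $H_{\beta,n}$ we have
$r_\beta(\lambda)\,G(\lambda-n\beta)=(-1)^{n\hgt\beta}G^\beta(\lambda)$.
\end{proposition}

\begin{proof}
Both sides are holomorphic, so we may take $\lambda$ generic. Put
$\mu=\lambda-n\beta$ and use induction on $\hgt\beta$. If $\beta$ is simple,
then $r_\beta=n!\,(n-1)!$. Since $s_\beta$ permutes the other positive
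roots,
\[
G^\beta(\lambda)/G(\mu)=\lim_{t\to0}\frac{\Gamma(1+n)}{t\,\Gamma(1-n-t)}
=(-1)^n\,n!\,(n-1)!,
\]
as required.

Otherwise choose a simple reflection $s=s_\alpha$ with
$\hgt s\beta<\hgt\beta$. Then $\lambda_\alpha\notin\bbZ$. By Lemma
\ref{reflect} and (\ref{sl2}), the vector
$\Phi^{-1}(u_{s\beta}(s\lambda)v_{s\lambda})$ lies in the radical of
$M(\lambda)$ and has $\chi=1$. It is therefore $u_\beta(\lambda)v_\lambda$.
Applying the lemma at nearby weights gives
\[
r_{s\beta}(s\lambda)/r_\beta(\lambda)=g(\mu_\alpha)/g(\lambda_\alpha).
\]
On the other hand, Euler's reflection formula gives
\[
\frac{G(s\nu)}{G(\nu)}=\frac{\Gamma(1-\nu_\alpha)}{\Gamma(1+\nu_\alpha)}
=\frac{\pi}{\sin(\pi\nu_\alpha)\,g(\nu_\alpha)}.
\]
Since $\lambda_\alpha-\mu_\alpha=n(\hgt\beta-\hgt s\beta)$, the quantity
$(-1)^{n\hgt\beta}G^\beta(\lambda)/G(\mu)$ is also multiplied by
$g(\mu_\alpha)/g(\lambda_\alpha)$ when $(\beta,\lambda)$ is replaced by
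$(s\beta,s\lambda)$.
\end{proof}

For imaginary $\lambda$ we have
\begin{equation}\label{Gsplit}
G(\lambda)=G_i(\lambda)\prod_{\alpha\in C}|\Gamma(1-\lambda_\alpha)|^{-2},
\end{equation}
where $G_i$ is the analogue of $G$ for $\Delta_i^+$. It follows that for
small $t>0$,
\begin{equation}\label{Gsign}
\sgn G(\lambda-t\rho)=(-1)^{K(\lambda)},\qquad
K(\lambda):=\#\{(\alpha,n)\in\Delta_i^+\times\bbZ:0<n<\lambda_\alpha\}.
\end{equation}

\subsection{A Formula for $ch_sM^-(\lambda)$}
For $\alpha\in\Delta_i$ and imaginary $\nu$, define
\begin{equation}\label{T}
T_\alpha e^\nu=e^{s_\alpha\nu}\,
\frac{1+e^{-\alpha}-2e^{\lfloor\nu_\alpha\rfloor\alpha}}{1-e^{-\alpha}},
\end{equation}
and extend linearly. The fraction is a Laurent polynomial in $e^\alpha$. On
integral weights, $T_\alpha$ is a Demazure-Lusztig operator with parameter
$-1$. Related operators occur in the theory of metaplectic Whittaker
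functions \cite{CGP}, and an affine Hecke algebra action on Hodge-filtered
modules is constructed in \cite{DM}.

Let $\lambda$ be imaginary. Let $w$ be the shortest element of $W_i$ with
$(w^{-1}\lambda)_\alpha\le0$ for all $\alpha\in\Delta_i^+$, and let
$w=s_{\beta_1}\cdots s_{\beta_l}$ be a reduced expression in the simple
roots of $\Delta_i^+$. Write
\begin{equation}\label{R}
T_{\beta_1}\cdots T_{\beta_l}e^{w^{-1}\lambda}
=\sum_{\gamma\in\bbZ\Delta_i}c_\gamma e^{\lambda-\gamma}
\qquad\text{and set}\qquad
R(\lambda)=\sum_{\gamma}\eps(\gamma)c_\gamma e^{\lambda-\gamma}.
\end{equation}
We need one fact about signs. Let $\hgt_i$ denote height with respect to
$\Delta_i^+$.

\begin{lemma}\label{omega}
For $\beta\in\Delta_i^+$ we have
$\omega(\beta)=(-1)^{\hgt_i\beta}\eps(\beta)$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be the automorphism with
$\theta_0X_\alpha=X_{\theta\alpha}$ and $\theta_0Y_\alpha=Y_{\theta\alpha}$.
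It acts on $\g_\beta$ by $\eps(\beta)\eps_0(\beta)$. We must show that this
sign is $(-1)^{\hgt\beta-\hgt_i\beta}$.

The first sign is invariant under the group $W^\theta$ of $\theta$-fixed
elements of the Weyl group, because these have $\theta_0$-fixed
representatives. The second is also invariant, because
$\hgt\beta-\hgt_i\beta=\sum_{\alpha\in C}\beta_\alpha$ and $W^\theta$
permutes the sets $\{\pm\alpha,\pm\theta\alpha\}$ for $\alpha\in C$.

Choose $\alpha\in\Pi$ with $\beta_\alpha>0$. Unless $\beta$ lies in the span
of $\alpha$ and $\theta\alpha$, the longest element of
$\langle s_\alpha,s_{\theta\alpha}\rangle$ takes $\beta$ to a positive root
of smaller height. So we may assume that $\beta$ is simple, or that
$\beta=\alpha+\theta\alpha$ in a subsystem of type $A_2$. Both signs are $1$
in the first case and $-1$ in the second.
\end{proof}

\begin{theorem}\label{verma}
For every imaginary $\lambda$,
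\[
ch_sM^-(\lambda)=e^{-\rho}R(\lambda)/D .
\]
In particular $R(\lambda)$ does not depend on the reduced expression.
\end{theorem}

\begin{proof}
{\it Step 1: $\g_0$ is compact and $\lambda$ has no integral roots.} Here
$\theta=1$ and $\lambda$ is real. By Theorem \ref{wallach} and induction on
$l$, it suffices to show that $J(\lambda)=e^\rho D\,ch_sM(\lambda)$
satisfies $J(\lambda)=T_\alpha J(s\lambda)$ whenever $s=s_\alpha$ is simple
and $\lambda_\alpha>0$.

Put $\xi=e^{-\alpha}$. For $f$ supported on weights $\nu$ such that
$\nu_\alpha$ has fractional part $c$, formula (\ref{T}) reads
\[
T_\alpha f=\frac{(1+\xi)\,sf-2\xi^cf}{1-\xi}.
\]
Thus $T_\alpha$ commutes with multiplication by the $s$-invariant polynomial
$D'=D/(1+\xi)$. If $0<c<1$, then $T_\alpha f$ has fractional part $1-c$. In
$T_\alpha^2f$ the two terms involving $sf$ cancel, and we get
\[
T_\alpha^2f=\frac{4\xi-(1+\xi)^2}{(1-\xi)^2}\,f=-f.
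\]
Let $k(z)=1+2\sum_{0<n<z}\xi^n$. For $\mu_\alpha>0$, formula (\ref{T}) gives
$T_\alpha e^{s\mu}=e^\mu k(\mu_\alpha)$. Together with $T_\alpha^2=-1$, this
shows that for every $\mu$ with $\mu_\alpha\notin\bbZ$,
\begin{equation}\label{Tk}
T_\alpha\bigl(e^{s\mu}k(-\mu_\alpha)\bigr)
=\sgn(\mu_\alpha)\,e^\mu k(\mu_\alpha).
\end{equation}
Let $a(\lambda,\mu)$ be the signature on $E(\lambda,\mu)$. By (\ref{sl2})
and (\ref{sl2norm}),
\[
J(\lambda)=D'\sum_\mu a(\lambda,\mu)\,e^\mu k(\mu_\alpha).
\]
Each $\alpha$-string contains only finitely many non-zero terms, so
$T_\alpha$ may be applied termwise to such sums. Since $\sgn g(z)=\sgn z$,
Lemma \ref{reflect} gives
$a(s\lambda,s\mu)=\sgn(\mu_\alpha)a(\lambda,\mu)$. Now (\ref{Tk}) yields
$T_\alpha J(s\lambda)=J(\lambda)$.

{\it Step 2: $\g_0$ is compact and $\lambda$ is arbitrary.} Let $\delta$ be
real and strictly dominant, and apply Step 1 to $\lambda-t\delta$ for small
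$t>0$. By minimality of $w$, this weight has the same element $w$ as
$\lambda$. The operator $T_{\beta_k}$ is applied to exponents in
$s_{\beta_k}\cdots s_{\beta_1}(\lambda-t\delta)+\Lambda_r$. Their
$\beta_k$-coordinates increase with $t$, because
$s_{\beta_1}\cdots s_{\beta_k}\beta_k<0$. So the integer parts in (\ref{T})
are those at $t=0$, and $R(\lambda-t\delta)=e^{-t\delta}R(\lambda)$. Taking
$\delta=\rho$ proves the theorem for compact $\g_0$.

{\it Step 3: the general case.} For imaginary $\lambda$ with $M(\lambda)$
irreducible, put $F(\lambda)=e^{\rho-\lambda}D\,ch_sM(\lambda)$. Form the
same series for the compact Lie algebra with root system $\Delta_i$ and the
weight $(\lambda_\alpha)_{\alpha\in\Delta_i}$, replace each $e^{-\gamma}$ by
$\eps(\gamma)e^{-\gamma}$, and call the result $F_i(\lambda)$. Since $\rho$
is strictly dominant for $\Delta_i^+$, Step 2 gives
$F_i(\lambda-t\rho)=e^{-\lambda}R(\lambda)$ for every imaginary $\lambda$.
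It remains to show that $F=F_i$.

Both functions are constant on the regions cut out by the imaginary walls,
and both are $1$ on the region containing $-\rho$. Generic imaginary points
are dense in each imaginary wall $H_{\beta,n}$. Let $\lambda$ be such a
point and put $\mu=\lambda-n\beta$. By (\ref{chikappa}), $\kappa$ multiplies
the singular vector $u_\beta(\lambda)v_\lambda$ by $\eps_0(n\beta)$. So by
(\ref{herm}), the first Jantzen form in the direction $\rho$ is a positive
multiple of $\eps_0(n\beta)r_\beta(\lambda)$ times the Shapovalov form of
$M(\mu)$. Using Proposition \ref{norm} and (\ref{Gsplit}), we obtain
\[
F(\lambda+t\rho)-F(\lambda-t\rho)=
2\,\omega(\beta)^n\sgn\bigl(G_i^\beta(\lambda)/G_i(\mu)\bigr)\,
e^{-n\beta}F(\mu).
\]
The same argument for $\Delta_i$ gives the same equation for $F_i$, with
$(-1)^{\hgt_i\beta}\eps(\beta)$ in place of $\omega(\beta)$. These signs
agree by Lemma \ref{omega}. By induction on $\hgt\gamma$, the coefficient of
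$e^{-\gamma}$ in $F-F_i$ does not jump across any wall. Hence it is zero.
\end{proof}

\section{Highest Weight Modules and Kazhdan-Lusztig Polynomials}
\label{KL_section}

\subsection{A Brief Overview of Polynomials with Unequal Parameters}
From now on $\lambda$ is imaginary and {\bf antidominant}:
$\lambda_\alpha\notin\bbZ_{>0}$ for $\alpha\in\Delta^+$. Let $W_\lambda$ be
the Weyl group of the system $\Delta_\lambda$ of integral roots, with length
function $\ell$ and longest element $w_\lambda$. The involution $\theta$
permutes its simple reflections. The fixed group $W_\lambda^\theta$ is a
Coxeter group, generated by the longest elements attached to the
$\theta$-orbits of simple reflections. We write $\sgn$ for its sign
character, which need not be $(-1)^\ell$.

Call $x\in W_\lambda$ {\bf minimal} if it is the shortest element taking
$\lambda$ to $x\lambda$. Every weight is uniquely of the form $x\lambda$
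with $\lambda$ antidominant and $x\in W_\lambda$ minimal. By uniqueness, the
weight is imaginary if and only if $\lambda$ is imaginary and
$x\in W_\lambda^\theta$.

Let $P^\theta_{x,y}(q)$ be the Kazhdan-Lusztig polynomials of
$W_\lambda^\theta$ for the parameters $q^{\ell(s)}$, normalized to have
constant term $1$ when $x\le y$. If $\theta=1$ on $W_\lambda$, they are the
usual polynomials $P_{x,y}$. We use three facts due to Lusztig
(\cite{L83}, \S8; \cite{L03}, Chapters 6, 11 and 16).

\begin{itemize}
\item[a)] Consider the flag variety of the adjoint group with root system
$\Delta_\lambda^\vee$, on which $\theta$ acts by a pinned automorphism. For
$x,y\in W_\lambda^\theta$, let $IC_y$ be the intersection complex of the
Schubert variety of $y$, normalized to be the constant sheaf in degree $0$,
with trivial $\theta$-action, on the open cell. Then
\[
P^\theta_{x,y}(q)=\sum_d\tr\bigl(\theta,\mathcal H^{2d}(IC_y)_x\bigr)q^d .
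\]
\item[b)] If $s$ is a Coxeter generator of $W_\lambda^\theta$ and $ys<y$,
then $P^\theta_{xs,y}=P^\theta_{x,y}$.
\item[c)] For $x,z\in W_\lambda^\theta$,
\[
\sum_{y\in W_\lambda^\theta}\sgn(xy)\,P^\theta_{y,x}\,
P^\theta_{yw_\lambda,zw_\lambda}=\delta_{x,z}.
\]
\end{itemize}

\subsection{A Closed Formula for $ch_sL(x\lambda)$}\label{closed}
Let $N\in\cO$ have a non-degenerate invariant Hermitian form, and let $L$ be
a simple submodule. Either $N=L\oplus L^\perp$, or $L$ is isotropic and
$ch_sN=ch_s(L^\perp/L)$. We call these two operations {\bf reduction steps}.
By induction on the length of $N$,
\[
ch_sN=\sum_{\mu\text{ imaginary}}[N:L(\mu)]_s\,ch_sL(\mu)
\]
for integers $[N:L(\mu)]_s$, which are clearly unique. For minimal
$x,y\in W_\lambda^\theta$, the {\bf signed Kazhdan-Lusztig polynomial} is
\[
\Sigma^\lambda_{x,y}(q)=\sum_j\,[M(x\lambda)_j:L(y\lambda)]_s\,
q^{(\ell(x)-\ell(y)-j)/2}.
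\]
For regular $\lambda$ this is the polynomial
$P^{\lambda,1}_{w_\lambda x,w_\lambda y}$ of \cite{Y08}. For imaginary
$\nu,\mu\in W_\lambda\lambda$, define
\[
\eta(\nu,\mu)=(-1)^{K(\nu)+K(\mu)}\,\omega(\nu-\mu),
\]
with $K$ as in (\ref{Gsign}). Note that
$\eta(\nu,\mu)\eta(\mu,\mu')=\eta(\nu,\mu')$.

\begin{theorem}\label{signedKL}
For every imaginary antidominant $\lambda$ and all minimal
$x,y\in W_\lambda^\theta$,
\[
\Sigma^\lambda_{x,y}(q)=\eta(x\lambda,y\lambda)\,
P^\theta_{xw_\lambda,yw_\lambda}(-q).
\]
\end{theorem}

The proof occupies section \ref{proof_section}. Granting it, we obtain our
main result.

\begin{theorem}\label{main}
Let $\g_0$ be any real semisimple Lie algebra and let $\nu$ be any imaginary
weight. Write $\nu=x\lambda$ with $\lambda$ antidominant and
$x\in W_\lambda^\theta$ minimal. Then
\[
ch_sL(\nu)=\frac{e^{-\rho}}{D}\sum_{y\in W_\lambda^\theta,\ y\le x}
\sgn(xy)\,\eta(x\lambda,y\lambda)\,P^\theta_{y,x}(-1)\,R(y\lambda),
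\]
where $R$ is given by (\ref{R}).
\end{theorem}

\begin{proof}
By (\ref{Mminus}) and Theorems \ref{verma} and \ref{signedKL}, for minimal
$y\in W_\lambda^\theta$ we have
\begin{equation}\label{decomp}
\frac{e^{-\rho}R(y\lambda)}{D}=\sum_{z\in W_\lambda^\theta\text{ minimal}}
\eta(y\lambda,z\lambda)\,P^\theta_{yw_\lambda,zw_\lambda}(-1)\,
ch_sL(z\lambda).
\end{equation}
The stabilizer of $\lambda$ in $W_\lambda^\theta$ is generated by Coxeter
generators $s$, and $zs>z$ for each of these when $z$ is minimal. By b),
replacing $y$ by $ys$ changes neither side of (\ref{decomp}). Hence
(\ref{decomp}) holds for all $y\in W_\lambda^\theta$. Multiply it by
$\sgn(xy)\eta(x\lambda,y\lambda)P^\theta_{y,x}(-1)$, sum over $y$, and apply
c).
\end{proof}

\begin{corollary}\label{compactcor}
Suppose that $\h$ is compact. Let $o(\nu)$ be the number of positive roots
$\alpha$ for which $\nu_\alpha$ is positive and not an integer.
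\begin{itemize}
\item[i)] For minimal $x$ and $y$,
\[
\eta(x\lambda,y\lambda)=\eps(x\lambda-y\lambda)\,
(-1)^{\ell(x)-\ell(y)+(o(x\lambda)-o(y\lambda))/2}.
\]
\item[ii)] If $\g_0$ is compact, $\lambda$ is integral and $x$ is minimal,
then
\[
ch_sL(x\lambda)=\frac{e^{-\rho}}{\prod_{\alpha\in\Delta^+}(1+e^{-\alpha})}
\sum_{y\le x}P_{y,x}(-1)\,T_ye^\lambda ,
\]
where $T_y$ is the product of the $T_\alpha$ along a reduced expression of
$y$.
\end{itemize}
\end{corollary}

\begin{proof}
The number of integers $n$ with $0<n<z$ is $\frac12(|z|+z)-1_{z>0}$ if
$z\in\bbZ$. For other real $z$ it is
$\frac12(\lfloor|z|\rfloor+\lfloor z\rfloor+1-1_{z>0})$. Sum over
$z=\nu_\alpha$, $\alpha\in\Delta^+$. The terms involving $|z|$ are constant
on $W_\lambda\lambda$, so
\[
K(x\lambda)-K(y\lambda)=\hgt(x\lambda-y\lambda)-\ell(x)+\ell(y)
-\tfrac12\bigl(o(x\lambda)-o(y\lambda)\bigr).
\]
This gives i). For ii), recall that the operators $T_\alpha$ satisfy the
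braid relations on integral weights, and note that
$T_\alpha e^\lambda=-e^\lambda$ if $\lambda_\alpha=0$. If $y_0$ is minimal
and $y\lambda=y_0\lambda$, it follows that
$T_ye^\lambda=(-1)^{\ell(y)-\ell(y_0)}R(y\lambda)$. By i), this sign is
$\sgn(xy)\eta(x\lambda,y\lambda)$.
\end{proof}

\begin{remark}\label{compare}
Reversing the direction of deformation multiplies the $j^{\text{th}}$
Jantzen form by $(-1)^j$, which removes $(-1)^{\ell(x)-\ell(y)}$ from i).
For regular integral $\lambda$ and compact $\h$, Theorems \ref{signedKL} and
\ref{main} thus recover the results of \cite{Y14} and \cite{Y12}. The
numbers $o(\nu)$ are analogues of the orientation numbers of \cite{ALTV}.
They do not appear in the main theorem of \cite{Y14} (we refer to the arXiv
version), but Example 1 below shows that they are needed for non-integral
weights.
\end{remark}

\section{Computing Signed Kazhdan-Lusztig Polynomials}\label{proof_section}

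\subsection{Deformed Category $\cO$}
Let $S$ be the ring of formal power series in a variable $\tau\in\h^*$, with
the conjugate-linear involution
$f^\dagger(\tau)=\overline{f(\tau^\dagger)}$. We regard $\bbC[[t]]$ as a
quotient of $S$ via $\tau=-t\rho$. For a quotient $A$ of $S$, we work in the
block of deformed category $\cO$ containing the Verma modules $M_A(\nu)$,
$\nu\in W_\lambda\lambda$, of highest weight $\nu+\tau-\rho$ (see \cite{GJ},
\cite{So08}, \cite{F}). We write $M_t(\nu)$ when $A=\bbC[[t]]$.

Let $P(\mu)$ be the deformed projective cover of $L(\mu)$. Choose
$p_\mu\in P(\mu)[\mu]$ mapping to the highest weight vector of $L(\mu)$. If
$N$ has $A$-free weight spaces, then $\Hom(P(\mu),N)$ is $A$-free and its
formation commutes with base change. The module $Q=P(\lambda)$ has a Verma
flag in which each $M_S(\nu)$ occurs once, so $\Hom(Q,M_A(\nu))$ has rank
one. The specialization of $Q$ at $\tau=0$ is also the injective hull of
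$L(\lambda)$.

Let $A$ be $S$, $\bbC[[t]]$ or $\bbC$. Forms over $A$ are Hermitian with
respect to $\dagger$, and $N^h$ denotes the Hermitian dual, taken weight
space by weight space. An invariant form on $N$ defines a map $N\to N^h$.
For imaginary $\mu$, it also defines a form on $\Hom(P(\mu),N)$:
\begin{equation}\label{homform}
\langle\phi,\phi'\rangle=\langle\phi(p_\mu),\phi'(p_\mu)\rangle .
\end{equation}

\begin{lemma}\label{pairing}
Let $\mu$ be imaginary, let $P=P(\mu)$, and let $N$ have $A$-free weight
spaces.
\begin{itemize}
\item[i)] Evaluation at $p_\mu$ gives a perfect pairing between $\Hom(P,N)$
and $\Hom(P,N^h)$. In particular, a perfect form on $N$ gives a perfect form
on $\Hom(P,N)$.
\item[ii)] If $A=\bbC$ and the form on $N$ is non-degenerate, then
$\Hom(P,N)$ has signature $[N:L(\mu)]_s$.
\item[iii)] For imaginary $\nu$, the $j^{\text{th}}$ Jantzen level of
$\Hom(P,M_t(\nu))$ has signature $[M(\nu)_j:L(\mu)]_s$.
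\end{itemize}
\end{lemma}

\begin{proof}
For i), Nakayama's lemma reduces us to $A=\bbC$. The pairing is then a
natural transformation from $\Hom(P,N^h)$ to the Hermitian dual of
$\Hom(P,N)$. Both functors are exact, and the transformation is an
isomorphism on simple modules.

Statement ii) is clear for simple $N$. By i) and exactness, both of its
sides behave in the same way under reduction steps.

By i), the form (\ref{homform}) is obtained by applying the exact functor
$\Hom(P,\cdot)$ to $M_t(\nu)\to M_t(\nu)^h$. Its Jantzen levels are
therefore the spaces $\Hom(P,M(\nu)_j)$ with the forms (\ref{homform}), and
iii) follows from ii).
\end{proof}

\subsection{The Form on the Socle}
The following computation determines all of our signs. It does not require
$\lambda$ to be regular.

\begin{proposition}\label{socle}
Let $x\in W_\lambda^\theta$ be minimal. The norm of a generator of
$\Hom(Q,M_t(x\lambda))$ has leading term a positive multiple of
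$\eta(x\lambda,\lambda)\,t^{\ell(x)}$.
\end{proposition}

\begin{proof}
We first consider any $\nu\in W_\lambda\lambda$ and the bilinear form. The
socle $M(\lambda)$ of $M(\nu)$ is generated by a product of Shapovalov
elements applied to $v_\nu$, so $\chi$ is non-zero on its highest weight
vector. Hence, for every quotient $A$ of $S$, the map
$\psi\mapsto\chi(\psi p_\lambda)$ is an isomorphism
$\Hom(Q,M_A(\nu))\to A$. Let $\psi_\nu$ correspond to $1$, and put
$a_\nu=\psi_\nu p_\lambda\in M_S(\nu)$. We claim that
\begin{equation}\label{socleformula}
(a_\nu,a_\nu)=f_\nu\cdot(-1)^{\hgt(\nu-\lambda)}\,
\frac{G(\nu+\tau)}{G(\lambda+\tau)},\qquad f_\nu\in S,\quad f_\nu(0)=1 .
\end{equation}
Note that $G(\lambda+\tau)$ is a unit, and that $G(\nu+\tau)$ is a unit
times the product of the $\tau_\beta$ over
$I=\{\beta\in\Delta^+:\nu_\beta\in\bbZ_{>0}\}$.

The claim is clear for $\nu=\lambda$, and we use induction on
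$\hgt(\nu-\lambda)$. If $\nu\ne\lambda$, then $I$ is non-empty. Let
$\beta\in I$, $\nu'=s_\beta\nu$ and $A=S/(\tau_\beta)$. The element
$u_\beta(\nu+\tau)$ defines an embedding $\iota:M_A(\nu')\to M_A(\nu)$ which
preserves $\chi$. Therefore $a_\nu=\iota(a_{\nu'})$ over $A$. The image of
$\iota$ lies in the radical, so $\tau_\beta$ divides $(a_\nu,a_\nu)$. As
this holds for every $\beta\in I$, the element $f_\nu$ defined by
(\ref{socleformula}) lies in $S$.

Moreover, $\tau_\beta^{-1}(\cdot,\cdot)$ induces a contravariant form on
$M_A(\nu')$. By the definition of $r_\beta$, it is $r_\beta(\nu+\tau)$ times
the normalized one. Thus
\[
\tau_\beta^{-1}(a_\nu,a_\nu)\equiv r_\beta(\nu+\tau)\,(a_{\nu'},a_{\nu'})
\pmod{\tau_\beta}.
\]
By Proposition \ref{norm}, $f_\nu\equiv f_{\nu'}\pmod{\tau_\beta}$. This
proves the claim.

Now let $\nu=x\lambda$, so that $|I|=\ell(x)$, and set $\tau=-t\rho$. By
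(\ref{chikappa}), $\kappa a_\nu\equiv\eps_0(\nu-\lambda)a_\nu\pmod t$. By
Lemma \ref{pairing} i), the composite $Q\to M_t(\nu)\to M_t(\nu)^h$ is
$\langle a_\nu,a_\nu\rangle$ times a generator of $\Hom(Q,M_t(\nu)^h)$. So
$\langle a_\nu,a_\nu\rangle$ divides $(a_\nu,b)$ for every $b\in M_t(\nu)$.
It follows that $\langle a_\nu,a_\nu\rangle=(a_\nu,\kappa a_\nu)$ has the
same leading term as $\eps_0(\nu-\lambda)(a_\nu,a_\nu)$. The proposition now
follows from (\ref{socleformula}) and (\ref{Gsign}).
\end{proof}

\subsection{Soergel Bimodules}
Let $\sR$ be the ring of real polynomial functions on the real weights. For
$y\in W_\lambda$, let $B(y)$ be the indecomposable self-dual Soergel
bimodule over $\sR$, with its perfect intersection form
$\langle\cdot,\cdot\rangle_B$. Its {\bf costalk} at $x$ is
\[
B(y)^!_x=\{b\in B(y): bf=x(f)b\text{ for all }f\in\sR\}.
\]
Put $\widehat B(y)=S\otimes_\sR B(y)$ and
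$Z=S\otimes_{\sR^{W_\lambda}}\sR$.

\begin{theorem}[Soergel; \cite{So90}, \cite{So08}, see also \cite{F}]
\label{soergel}
Suppose that $\lambda$ is regular, and let $\lambda_+=w_\lambda\lambda$. The
action of $S$ and of the centre of $U(\g)$ gives $\End Q\cong Z$. The
element $f\otimes f'$ acts on the Verma factor $M_S(x\lambda_+)$ by
$f\cdot x(f')$. The functor $\Hom(Q,\cdot)$ to $Z$-modules is fully faithful
on projectives, and it takes $P(y\lambda_+)$ to $\widehat B(y)$.
\end{theorem}

Specialize $\sR\to\bbR[z]$ by $\tau=z\rho$.

\begin{theorem}[Williamson; \cite{Wi}, Theorems 1.1 and 1.2]\label{HR}
The module $\bbR[z]\otimes_\sR B(y)^!_x$ has a canonical orthogonal
decomposition $\bigoplus_{d\geq0}\bbR[z]\otimes V_d$. The dimension of $V_d$
is the coefficient of $q^d$ in $P_{x,y}$. On $V_d$, the intersection form is
$z^{\ell(y)-2d}$ times a definite real form of sign $(-1)^{\ell(x)+d}$.
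\end{theorem}

Williamson states this for the stalk, in terms of its primitive subspaces
$P^{-i}$. The costalk is the dual lattice, and $V_d=z^iP^{-i}$ with
$i=\ell(y)-2d$.

Now let $x,y\in W_\lambda^\theta$. The bimodule $B(y)$ is the equivariant
intersection cohomology of a Schubert variety. Its stalk at $x$, modulo the
augmentation ideal of $\sR$, is $\mathcal H^*(IC_y)_x$ (see \cite{Wi},
\S1.3). So $\theta$ acts on $B(y)$, compatibly with its action on $\sR$ and
with the intersection form. Since $\theta\rho=\rho$, it preserves each
$V_d$. As a $\theta$-module, $V_d$ is $\mathcal H^{2d}(IC_y)_x$.

Let $\kappa_B$ be the $\dagger$-semilinear extension of $\theta$ to
$\widehat B(y)$, and put
\[
h_0(b,b')=\langle b,\kappa_Bb'\rangle_B .
\]
This is a perfect Hermitian form. The adjoint of $f\otimes f'\in Z$ is
$f^\dagger\otimes f'^\dagger$, and we call any Hermitian form with this
property {\bf compatible}. The two eigenspaces of $\theta$ on $V_d$ are
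orthogonal, so Theorem \ref{HR} and fact a) give:
\begin{equation}\label{twistedHR}
\text{the signature of $z^{2d-\ell(y)}h_0$ on $V_d\otimes\bbC$ is }
(-1)^{\ell(x)}\,[q^d]\,P^\theta_{x,y}(-q),
\end{equation}
where $[q^d]$ denotes the coefficient of $q^d$.

\begin{lemma}\label{unique}
Every perfect compatible form on $\widehat B(y)$ is carried to $h_0$ or to
$-h_0$ by a $Z$-linear automorphism.
\end{lemma}

\begin{proof}
Such a form is $h_0(U\cdot,\cdot)$ for a self-adjoint unit $U$ in
$\End_Z\widehat B(y)$. This ring is local and finite over $S$, with residue
field $\bbC$. Hence $U=c(1+U')$ with $c\in\bbR^\times$ and with $U'$
self-adjoint and in the radical. The binomial series for
$|c|^{1/2}(1+U')^{1/2}$ converges to a self-adjoint automorphism, which is
the required isometry.
\end{proof}

\subsection{The Regular Case}
We prove Theorem \ref{signedKL} for regular $\lambda$. Let $\nu=x\lambda$
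and $\mu=y\lambda$ with $x,y\in W_\lambda^\theta$. Put $x'=xw_\lambda$ and
$y'=yw_\lambda$, so that $\nu=x'\lambda_+$ and $\mu=y'\lambda_+$. We
identify the form on $\Hom(P(\mu),M_S(\nu))$ with a multiple of the form on
a costalk, and then determine the multiple from Proposition \ref{socle}.

At $\tau=0$ the module $Q$ is isomorphic to its Hermitian dual, since
$\lambda^\dagger=\lambda$. By projectivity and Nakayama's lemma,
$Q\cong Q^h$ over $S$. Write such an isomorphism as $F_1+iF_2$ with $F_1$
and $F_2$ Hermitian. As $\End Q$ is local, one of the two is an isomorphism.
We fix this perfect invariant Hermitian form on $Q$. Over the fraction field
of $S$, the module $Q$ is the direct sum of its Verma factors, and the form
pairs the factor of weight $\nu'$ with the factor of weight $\nu'^\dagger$.
By Theorem \ref{soergel}, the form is therefore compatible.

By Lemma \ref{pairing} i), the $Z$-module $H=\Hom(P(\mu),Q)$ now has a
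perfect compatible form. Since $Z$ is a Frobenius algebra over $S$ and
$B(y')$ is self-dual, Theorem \ref{soergel} gives
\[
H\cong\Hom_Z(\widehat B(y'),Z)\cong\Hom_S(\widehat B(y'),S)
\cong\widehat B(y').
\]
By Lemma \ref{unique}, we may choose this isomorphism so that the form on
$H$ becomes $\pm h_0$.

By duality, $\Hom(M_S(\nu),Q)$ is free of rank one and commutes with base
change. A generator $j_\nu$ is injective at $\tau=0$, because there
$M(\nu)\subset M(\lambda_+)\subset Q$. Its image is thus a direct summand of
$Q$ as an $S$-module. Comparing over the fraction field, we see that the
image is the full submodule on which each $f\otimes f'$ acts by
$f\cdot x'(f')$. Hence composition with $j_\nu$ identifies
$\Hom(P(\mu),M_S(\nu))$ with the costalk $S\otimes_\sR B(y')^!_{x'}$.

The form on $Q$ pulls back under $j_\nu$ to $c_\nu$ times the Shapovalov
form, where $c_\nu\in S$ does not depend on $\mu$. Specialize at
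$\tau=-t\rho$, that is, at $z=-t$. By Theorem \ref{HR} and
(\ref{twistedHR}) we obtain the following statement, with a sign
$\sigma_\mu$ which does not depend on $\nu$.

\begin{quote}
$(*)$ The form (\ref{homform}) on $\Hom(P(\mu),M_t(\nu))$, multiplied by
$c_\nu$, is the orthogonal sum over $d$ of $t^{\ell(y')-2d}$ times a
constant non-degenerate form of signature
$\sigma_\mu(-1)^{\ell(x')}[q^d]P^\theta_{x',y'}(-q)$.
\end{quote}

First take $\mu=\lambda$. Then $y'=w_\lambda$, only $d=0$ occurs, and
$P^\theta_{x',y'}=1$. Comparing $(*)$ with Proposition \ref{socle}, we find
that the leading term of $c_\nu$ is a positive multiple of
\[
\sigma_\lambda(-1)^{\ell(x')}\,\eta(\nu,\lambda)\,t^{\ell(x')}.
\]
Now take $\mu$ arbitrary and divide $(*)$ by $c_\nu$. The summand indexed by
$d$ is the Jantzen level
\[
j=\ell(y')-\ell(x')-2d=\ell(x)-\ell(y)-2d .
\]
By Lemma \ref{pairing} iii),
\[
\Sigma^\lambda_{x,y}(q)=\sigma_\mu\sigma_\lambda\,\eta(\nu,\lambda)\,
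P^\theta_{x',y'}(-q).
\]
When $x=y$, both polynomials are $1$. Hence
$\sigma_\mu\sigma_\lambda=\eta(\mu,\lambda)$, and Theorem \ref{signedKL}
follows for regular $\lambda$.

\subsection{The Singular Case}
Let $\lambda$ be any imaginary antidominant weight. Then
$\lambda'=\lambda-\rho$ is imaginary, antidominant and regular, and
$W_{\lambda'}=W_\lambda$. Let $\cT$ be Jantzen's translation functor from
the block of $\lambda'$ to the block of $\lambda$. It is given by tensoring
with the finite-dimensional module $L(2\rho)$ and projecting. It is exact,
$\cT M_t(x\lambda')\cong M_t(x\lambda)$, and $\cT L(x\lambda')$ is
$L(x\lambda)$ if $x$ is minimal for $\lambda$ and is zero otherwise
(\cite{J}, 2.10 and 2.11; \cite{GJ} for the deformed setting).

The module $L(2\rho)$ has a non-degenerate invariant Hermitian form, and the
block of $\lambda$ is stable under Hermitian duality. So $\cT$ commutes with
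Hermitian duality and carries invariant forms to invariant forms. Being
exact and $\bbC[[t]]$-linear, it also carries Jantzen levels, with their
forms, to Jantzen levels.

Let $x\in W_\lambda^\theta$ be minimal for $\lambda$. The translated form on
$M_t(x\lambda)$ is $b_x(t)$ times the Shapovalov form, for some
$b_x\in\bbR[[t]]$. Its level $0$ is $\cT L(x\lambda')\ne0$, so $b_x(0)\ne0$.
Let $\sigma_x$ be the sign of $b_x(0)$. The translated form on $L(x\lambda)$
is then a positive multiple of $\sigma_x$ times the Shapovalov form. Since
$\cT$ respects reduction steps, for minimal $x,y\in W_\lambda^\theta$ we get
\begin{equation}\label{translate}
\sigma_x\,[M(x\lambda)_j:L(y\lambda)]_s
=\sigma_y\,[M(x\lambda')_j:L(y\lambda')]_s .
\end{equation}
Take $y=1$ and $j=\ell(x)$. By Proposition \ref{socle} and Lemma
\ref{pairing} iii), applied in both blocks,
\[
\sigma_x\,\eta(x\lambda,\lambda)=\sigma_1\,\eta(x\lambda',\lambda').
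\]
Therefore
$\sigma_x\sigma_y=\eta(x\lambda,y\lambda)\,\eta(x\lambda',y\lambda')$.
Substituting this and the regular case into (\ref{translate}) gives
\[
\Sigma^\lambda_{x,y}(q)=\sigma_x\sigma_y\,\Sigma^{\lambda'}_{x,y}(q)
=\eta(x\lambda,y\lambda)\,P^\theta_{xw_\lambda,yw_\lambda}(-q).
\]
This completes the proof of Theorem \ref{signedKL}, and with it the proof of
Theorem \ref{main}. \qed

\section{Some Examples}\label{examples_section}

\subsection*{Example 1: $\g_0=\mathfrak{su}(3)$.}
Write weights as $(\nu_{\alpha_1},\nu_{\alpha_2})$. Put
$\xi_k=e^{-\alpha_k}$ and $\xi=\xi_1\xi_2$, so that
$D=(1+\xi_1)(1+\xi_2)(1+\xi)$.

A singular weight: take $\lambda=(-1,0)$ and $x=s_2s_1$, so that
$x\lambda=(0,1)$. Then
$(1+T_{\alpha_2})(1+T_{\alpha_1})e^\lambda=e^{x\lambda}(1+\xi_2)$, and
Corollary \ref{compactcor} gives
\[
ch_sL(x\lambda)=\frac{e^{x\lambda-\rho}}{(1+\xi_1)(1+\xi)}.
\]

A non-integral weight: take $\lambda=-\rho/2$. Then
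$W_\lambda=\{1,s_{\alpha_1+\alpha_2}\}$, $R(\pm\rho/2)=e^{\pm\rho/2}$ and
$\eta(\rho/2,-\rho/2)=1$. Hence
\[
ch_sL(\rho/2)=e^{-\rho/2}(1-\xi)/D.
\]
The sign can be checked directly. In the Verma module of highest weight
$(a,a)$, the vector
$(Y_{\alpha_1}Y_{\alpha_2}+Y_{\alpha_2}Y_{\alpha_1})v$ has norm $2a(2a+1)$.
It is singular at $a=-\frac12$, and its norm is negative for $a$ slightly
larger. So the first Jantzen form in the dominant direction has sign $-1$,
although every root is compact. This is the orientation sign of Remark
\ref{compare}.

\subsection*{Example 2: $\g_0=\mathfrak{sl}(3,\bbR)$.}
Here $\theta$ exchanges the simple roots. The only positive imaginary root
is $\beta=\alpha_1+\alpha_2$, and it is non-compact. With $\xi=e^{-\beta}$
we have $D=(1-\xi)^2$. Let $\nu=m\rho$ with $2m\in\bbZ_{>0}$. Then
$\lambda=-\nu$, $W_\lambda^\theta=\{1,s_\beta\}$,
$\eta(\nu,\lambda)=(-1)^{2m-1}$ and
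$R(\nu)=e^\nu\bigl(1+2\sum_{n=1}^{2m-1}(-\xi)^n\bigr)$. Theorem \ref{main}
gives
\[
ch_sL(m\rho)=e^{(m-1)\rho}\,\frac{1-(-\xi)^{2m}}{1-\xi^2}.
\]
For $m=2$ this is $e^\beta+e^{-\beta}$. The total signature is $2$, in
agreement with the signature $(5,3)$ of the Killing form.

\subsection*{Example 3: $\g_0=\mathfrak{sl}(2,\mathbb H)$.}
Here $\theta$ exchanges $\alpha_1$ and $\alpha_3$. The positive imaginary
roots are $\alpha_2$ and $\beta=\alpha_1+\alpha_2+\alpha_3$, and both are
compact. With $\xi=e^{-\alpha_2}$ and $\zeta=e^{-\alpha_1-\alpha_3}$,
\[
D=(1+\xi)(1+\xi\zeta)(1-\zeta)(1-\xi^2\zeta).
\]
Write $\theta$-fixed weights as $(\nu_{\alpha_2},\nu_\beta)$ and take
$\lambda=-\rho=(-1,-3)$. The group $W_\lambda^\theta$ has type $B_2$, with
generators $a=s_2$ and $b=s_1s_3$. Let $x=bab$, so that $x\lambda=(-1,3)$.
Then $P^\theta_{y,x}=1-q$ for $y=1$ and $y=b$, where the classical
polynomial is $1+q$. For the other $y\le x$ we have $P^\theta_{y,x}=1$. The
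sum in Theorem \ref{main} is
\begin{multline*}
R(-1,3)+R(1,-3)+2R(-1,-3)-2R(-3,-1)-R(3,-1)-R(-3,1)\\
=e^{x\lambda}(1-\zeta)(1-\xi^2\zeta)(1+\zeta+2\xi\zeta).
\end{multline*}
Therefore
\[
ch_sL(x\lambda)=e^{x\lambda-\rho}\,
\frac{1+\zeta+2\xi\zeta}{(1+\xi)(1+\xi\zeta)}.
\]

\subsection*{Example 4: $\g_0$ complex.}
Now $\g=\g'\oplus\g'$ and $\theta$ exchanges the factors. There are no
imaginary roots, so $\eta=1$ and $R(\nu)=e^\nu$. The group
$W_\lambda^\theta$ is an integral Weyl group of $\g'$, and $P^\theta_{y,x}(q)$
is its classical polynomial evaluated at $q^2$. Theorem \ref{main} thus
contains the Kazhdan-Lusztig character formula for $\g'$ as a special case.

\end{document}
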